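\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\diver}{div}

\title[Irreducible modules of positive height]{Irreducible continuous modules over simple linearly compact Lie superalgebras: an induction theorem in positive height}
\author{Claude}
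\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Kac's list of simple infinite-dimensional linearly compact Lie superalgebras comprises ten series together with $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$ and $E(5,10)$ \cite{K}. The basic problem in the representation theory of such an algebra $L$ is to describe its irreducible continuous modules with discrete topology. Let $(L_j)$ be the principal filtration of $L$. The \emph{height} of an irreducible module is the least $h\geq0$ such that $L_{h+1}$ kills a nonzero vector.

The modules of height $0$ are quotients of modules induced from $L_0/L_1$. They include the irreducible quotients of finite Verma modules. The degenerate finite Verma modules are now known for the five exceptional algebras, see \cite{KR,CCK1,CCK2,CCK3} and the references given there.

Positive height is understood for Lie algebras. Rudakov \cite{R}, whose height exceeds ours by one, proved that every irreducible module of positive height over $W_n$, $S_n$, $H_n$ or $K_n$ is induced from a finite-dimensional quotient of $L_0$. See \cite{LCL} for another treatment of $W_n$, and \cite{MZ,LPX} for the Virasoro and Neveu--Schwarz algebras. For superalgebras this statement is false (Example \ref{notL0}). The obstruction is that the \emph{symbol} $\sigma$ of the module, that is, the generic eigenvalue of $L_h/L_{h+1}$, can be annihilated by odd elements of negative degree. We denote by $\nu(\sigma)$ the sum of the absolute values of the degrees in a basis of these elements.

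Here we prove an induction theorem for all the algebras in Kac's list, with no finiteness assumption on the modules. If $h\geq\nu(\sigma)$, an irreducible module of positive height $h$ is obtained by induction from a unique irreducible module over a finite-dimensional Lie superalgebra or, when eigenvalues are transcendental, a finite-dimensional Lie superalgebroid (Theorem \ref{main}). Since $\nu(\sigma)$ is bounded, this covers all but finitely many heights for each $L$. For instance, it covers all heights $h\geq n$ for $W(m,n)$ and all heights $h\geq8$ for $E(3,8)$. For $E(1,6)$, $E(3,6)$ and $E(5,10)$ we cover every positive height (Theorem \ref{exc}). In general the bound cannot be lowered by one (Theorem \ref{sharp}).

The main step is Section \ref{S5}. There the filtration is deformed until the odd stabilizer of the symbol disappears, and $\nu(\sigma)$ bounds the total size of the deformation. The argument is the same for all $L$. The idea of adapting a real-valued filtration to a representation is that of Moy and Prasad \cite{MP}, and our elementary step resembles the saturation of lattices in \cite{GL}. Section \ref{S4} adapts the irreducibility arguments of Blattner \cite{Bl} and Rudakov. Section \ref{S3} combines Kashiwara's lemma with Block's method of recovering an irreducible module as the socle of a localization \cite{Bk}.

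As in Rudakov's theorem, the result is a reduction to finite dimension. We do not treat height $0$, nor the range $h<\nu(\sigma)$ outside Theorem \ref{exc}. When eigenvalues are transcendental we attach a complete invariant to each irreducible module, but we do not determine which values of this invariant occur.

We work over an algebraically closed field $\F$ of characteristic zero.

\bigskip
\noindent{\bf Disclosure of AI use}. This paper was produced by an AI system. None of its proofs relies on a computer calculation.

\section{The setting}
Let $L$ be one of the algebras in Kac's list and let $\g=\bigoplus_j\g_j$ be the graded algebra of its principal filtration. We use two facts, which can be read off from the descriptions in \cite{K,CaK}.
\begin{itemize}
\item[(i)] $\g$ is simple, unless $L=SHO^\sim(n,n)$ with $n>2$ even. In that case $\g$ is the sum of a simple ideal and an odd line of positive degree.
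\item[(ii)] $\g_{\bar0}$ acts by vector fields in the even indeterminates. The image contains one of Cartan's algebras $W_m,S_m,H_m,K_m$, and $(\g_{<0})_{\bar0}$ is mapped isomorphically onto the negative part of that algebra.
\end{itemize}
All subspaces and modules are $\mathbb Z/2$-graded. All modules are \emph{continuous}, which means that each vector is killed by an open subspace.

An element of $L$ need not have eigenvectors in an irreducible module, so we allow eigenvalues in a larger field. Let $k$ be a finitely generated extension of $\F$, and put
\[
L_k=k\,\widehat\otimes\,L,\qquad \cL_k=\Der_\F(k)\ltimes L_k .
\]
Subspaces keep their names after extension of scalars. We write $x(\lambda)$ for the action of $x\in\cL_k$ on $\lambda\in k$. A \emph{subalgebroid} is a $k$-subspace $\cP\subset\cL_k$ which is closed under the bracket and contains an open subspace of $L_k$. A $\cP$-module is a $k$-vector space with a continuous action of $\cP$ such that
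\[
(\lambda x)w=\lambda(xw),\qquad x(\lambda w)=\lambda(xw)+x(\lambda)w.
\]
Thus an $\cL_k$-module is an $L_k$-module with a flat connection commuting with $L$. We set $\Ind W=U(\cL_k)\otimes_{U(\cP)}W$. By the Poincar\'e--Birkhoff--Witt theorem \cite{Ri}, with the usual signs, $\Ind W$ is the direct sum of the spaces $uW\cong W$, where $u$ runs over the ordered monomials in a basis of $\cL_k$ modulo $\cP$. For $k=\F$ this is ordinary induction from an open subalgebra.

Let $k_0\subset k$ be a subextension and $\tau_1,\dots,\tau_q$ a transcendence basis of $k/k_0$. The top de Rham cohomology of an $\cL_k$-module $N$ is the $\cL_{k_0}$-module
\[
\DR_{k/k_0}(N)=N\Big/\sum_i\frac{\de}{\de\tau_i}N,
\]
where derivations of $k_0$ are extended so as to kill the $\tau_i$. Up to isomorphism it does not depend on the basis, and it is transitive in towers of fields. Note that $\DR_{\F/\F}(N)=N$.

A subalgebra $\m\subset L_k$ is \emph{topologically nilpotent} if every open subspace contains $(\ad\m)^iL_k$ for large $i$. A \emph{character} of $\m$ is an even continuous linear form $\eta:\m\to k$ which kills $[\m,\m]$. A module has \emph{type} $\eta$ if each vector is killed by a power of $\m^\eta=\{b-\eta(b)\mid b\in\m\}$. A nonzero module is \emph{uniform} if any two nonzero submodules meet. The socle of a uniform module is irreducible or zero.

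Let $M$ be an irreducible $L$-module of height $h\geq1$. By Proposition \ref{generic} below, there is a unique field $k$, generated by the values of an even linear form $\sigma\neq0$ on $\g_h=L_h/L_{h+1}$, such that $M\subset\DR_{k/\F}(N)$ for some $N$ of type $\sigma$. We call $\sigma$ the \emph{symbol} of $M$. If $L_h$ has an eigenvector in $M$, then $k=\F$ and $\sigma$ is its eigenvalue. Over $k$ we put
\[
K(\sigma)=\bigoplus_{t>0}\{x\in\g_{-t}\mid\sigma([x,\g_{h+t}])=0\}.
\]
For a negatively graded space $K$ let $\nu(K)=\sum_t t\dim K_{-t}$, and write $\nu(\sigma)=\nu(K(\sigma))$.

\begin{lemma}\label{odd}
For every even linear form $\sigma\ne0$ on $\g_h$, the space $K(\sigma)$ is purely odd and abelian.
\end{lemma}
\begin{proof}
The space $K(\sigma)$ is a subalgebra, so it suffices to show that no homogeneous even $a\neq0$ of negative degree kills $\sigma$. By the Nullstellensatz we may assume $k=\F$, and by (i) that $\g$ is simple. Since $\ad a$ is locally nilpotent, the vectors of the graded dual $\g^*$ killed by a power of $a$ form a graded submodule. It is therefore $0$ or $\g^*$. By (ii), $(\ad a)^i\g$ has a nonzero component of negative degree for every $i$, as this is so in Cartan's algebras. Hence the submodule is not $\g^*$, and $a$ acts injectively on $\g^*$.
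\end{proof}

In particular $\nu(\sigma)\leq\nu((\g_{<0})_{\bar1})$. This number is $n$ for the series $W$, $S$, $H$, $K$ in $n$ odd indeterminates and for $HO(n,n)$, $SHO(n,n)$, $SHO^\sim(n,n)$. It is $n+2$ for $KO(n,n+1)$, $SKO(n,n+1;\beta)$, $SKO^\sim(n,n+1)$, and $4$ for $E(4,4)$.

\begin{definition}
A \emph{datum} of height $h\geq 1$ is a collection $(k,\m,\eta,\cP,\n)$ as follows.
\begin{itemize}
\item $\m$ is a subalgebra of $L_k$ with $L_h\subset\m\subset L_1$.
\item $\eta$ is a character of $\m$ whose restriction to $L_h$ is a nonzero form $\sigma$ on $\g_h$.
\item $\cP\supset\m$ is a subalgebroid, and the even part of $\cP\cap L_k$ lies in $L_0$.
\item $\n$ is an open subspace of $L_k$ and an ideal of $\cP$. Thus $\dim_k\cP/\n<\infty$.
\end{itemize}
For a $\cP/\n$-module $W$ we define the $L$-module $I(W)=\DR_{k/\F}(\Ind W)$.
\end{definition}

Our main result is the following.

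\begin{theorem}\label{main}
There is a family $\mathcal T$ of data with $\nu(\sigma)\le h$, depending only on $L$, which has the following properties.
\begin{itemize}
\item[(a)] For every datum in $\mathcal T$, the map $W\mapsto\Ind W$ is a bijection between the isomorphism classes of irreducible $\cP/\n$-modules of type $\eta$ and those of irreducible $\cL_k$-modules of type $\eta$. For such $W$ the $L$-module $I(W)$ is uniform, and it is irreducible if $k=\F$.
\item[(b)] Let $M$ be an irreducible $L$-module of height $h\geq1$ whose symbol satisfies $\nu(\sigma)\leq h$. Then $M$ is isomorphic to the socle of $I(W)$ for exactly one datum in $\mathcal T$ and exactly one irreducible $\cP/\n$-module $W$ of type $\eta$.
\item[(c)] Assume moreover that the even elements of $L_p$, where $p=\max(1,h-\nu(\sigma))$, act locally finitely on $M$. Then $k=\F$, so that $\cP$ is a proper open subalgebra of $L$ and $M\cong U(L)\otimes_{U(\cP)}W$.
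\end{itemize}
\end{theorem}

\begin{theorem}\label{exc}
For $L=E(1,6)$, $E(3,6)$ and $E(5,10)$, Theorem \ref{main} holds without the condition $\nu(\sigma)\leq h$. For $L=E(3,8)$ one always has $\nu(\sigma)\leq8$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\geq2$ be even. Then $W(1,n)$ has an irreducible module of height $h=n-1$, with $\nu(\sigma)=n$ and with $L_h$ acting locally finitely, which is not induced from any proper open subalgebra. In particular, taking $n=2$, Theorem \ref{main} fails under the weaker condition $\nu(\sigma)\leq h+1$.
\end{theorem}

The principal grading of $E(3,8)$ is consistent, so all heights are even. Hence for this algebra the only modules of positive height left out have height $2$, $4$ or $6$ and satisfy $\nu(\sigma)>h$.

\section{Generic eigenvalues}\label{S3}
In this section we pass from an arbitrary irreducible module to one that has eigenvectors, without losing information.

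\begin{lemma}\label{prop}
Let $\eta$ be a character of a topologically nilpotent subalgebra $\m$. In any $\cL_k$-module, the vectors killed by a power of $\m^\eta$ form a submodule.
\end{lemma}
\begin{proof}
Let $(\m^\eta)^iv=0$ and $x\in\cL_k$. The space $U(\m)v$ is finite-dimensional, so it is killed by an open subspace. Apply a product of $j$ elements of $\m^\eta$ to $xv$ and move the factors to the right of $x$. In each surviving term, an element of $(\ad\m)^lx$ with $l>j-i$ is applied to $U(\m)v$. For large $j$ all these terms vanish.
\end{proof}

\begin{lemma}\label{one}
Let $\psi\in L_{k_0}$ be even and topologically nilpotent. For a simple extension $k=k_0(\tau)$, let $\mathcal C(k)$ be the category of $\cL_k$-modules on which $\psi-\tau$ is locally nilpotent, and write $\DR=\DR_{k/k_0}$. Then $\DR$ takes uniform modules in $\mathcal C(k)$ to uniform modules. Moreover, for every irreducible $\cL_{k_0}$-module $N_0$ there are $k$ and an irreducible $N\in\mathcal C(k)$ such that:
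\begin{itemize}
\item[(a)] $N_0$ embeds in $\DR(N)$;
\item[(b)] if $N_0$ embeds in $\DR(P)$ with $P\in\mathcal C(k_0(\tau'))$, then $\tau\mapsto\tau'$ defines an isomorphism of fields, and $N$ embeds in $P$;
\item[(c)] if $N_0$ contains an eigenvector of a subalgebra $\m'$ with character $\eta'$, and $[\psi,\m']\subset\ker\eta'$, then $N$ contains such an eigenvector on which $\psi$ acts by $\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\tau$ is algebraic with minimal polynomial $f$, let $\mathcal D(k)$ be the category of $\cL_{k_0}$-modules on which $f(\psi)$ is locally nilpotent. If $\tau$ is transcendental, let it be the category of those on which all nonzero polynomials in $\psi$ are invertible. We first show that $\DR:\mathcal C(k)\to\mathcal D(k)$ is an equivalence.

In the algebraic case $\DR$ is restriction of scalars. The inverse functor sends $Q$ to the generalized $\tau$-eigenspace of $\psi$ in $k\otimes_{k_0}Q$, which is a submodule by Lemma \ref{prop}. Indeed, the trace maps this eigenspace bijectively onto $Q$, as one sees over a splitting field of $f$. If $Q=\DR(P)$, multiplication maps it bijectively and $k$-linearly onto $P$.

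Let $\tau$ be transcendental. For a polynomial $r$, an element $x\in\cL_{k_0}$ and a vector $q$ of any module, we have
\begin{equation}\label{loc}
x\,r(\psi)q=x(r)(\psi)\,q+\sum_{j\geq0}\frac1{j!}\,r^{(j)}(\psi)\big((-\ad\psi)^jx\big)q.
\end{equation}
Here $x(r)$ denotes the action on the coefficients, and the sum has a number of nonzero terms bounded independently of $r$. A differential operator on $k_0(\tau)$ is determined by its restriction to $k_0[\tau]$. Hence \eqref{loc} holds for rational $r$ in every $Q\in\mathcal D(k)$. For the same reason, \eqref{loc} makes $k_0(\psi)\otimes_{k_0[\psi]}Q_0$ an $\cL_{k_0}$-module whenever $Q_0$ is one.

If $P\in\mathcal C(k)$, then $\psi-\tau$ and $\de=\de/\de\tau$ generate a Weyl algebra, so $P=\bigoplus_j\de^j\ker(\psi-\tau)$. Thus $\DR(P)\cong\ker(\psi-\tau)$ as a $k_0[\psi]$-module. It follows that $\DR$ is exact and faithful, with values in $\mathcal D(k)$. For $Q\in\mathcal D(k)$ let $\Phi(Q)$ be the space of maps $\phi:k\to Q$ given by finite sums $\phi(r)=\sum_ir^{(i)}(\psi)q_i$. By \eqref{loc}, the formulas
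\begin{gather*}
(\lambda\phi)(r)=\phi(\lambda r),\qquad(\de\phi)(r)=-\phi(r'),\\
(x\phi)(r)=x\phi(r)-\phi(x(r))\qquad(\lambda\in k,\ x\in\cL_{k_0})
\end{gather*}
make it an object of $\mathcal C(k)$. Evaluation at $1$ gives $\DR(\Phi(Q))\cong Q$. The morphism $P\to\Phi(\DR(P))$ which sends $v$ to $r\mapsto[rv]$ becomes an isomorphism after applying $\DR$, so it is an isomorphism. This proves the equivalence.

Let $P$ be uniform. In the algebraic case $P$ and $\DR(P)$ have the same lattice of submodules. In the transcendental case, let $A,B\subset\DR(P)$ be nonzero submodules. Then $k_0(\psi)A$ and $k_0(\psi)B$ lie in $\mathcal D(k)$, so they meet, and hence $A\cap B\neq0$. In both cases $\DR(P)$ is uniform.

Suppose that an irreducible polynomial $f(\psi)$ kills a nonzero vector of $N_0$, and let $\tau$ be a root of $f$. The generalized $\tau$-eigenspace in $k\otimes N_0$ has nonzero image under the trace, so $Q=N_0$ lies in $\mathcal D(k)$. If there is no such $f$, take $\tau$ transcendental and $Q=k_0(\psi)\otimes_{k_0[\psi]}N_0$. In both cases $Q$ is a simple object of $\mathcal D(k)$, and we let $N$ be the corresponding object of $\mathcal C(k)$. This gives (a).

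In (b), the action of $\psi$ on $N_0$ determines whether $\tau'$ is algebraic, and if so determines its minimal polynomial. The embedding of $N_0$ extends to $Q$, and the equivalence gives an embedding of $N$.

In (c), the $\eta'$-eigenvectors of $N_0$ form a $\psi$-stable space. In the algebraic case it acquires a $\tau$-eigenvector over $k$. In the transcendental case, let $q$ be an $\eta'$-eigenvector. By \eqref{loc}, the map $r\mapsto r(\psi)q$ is the required vector.
\end{proof}

\begin{proposition}\label{generic}
Let $\m'\subset\m$ be open topologically nilpotent subalgebras of $L_{k_0}$, and $\eta'$ a character of $\m'$ with $[\m,\m]\subset\ker\eta'$. Consider the pairs $(k,\eta)$, where $\eta:\m\to k$ is an even $k_0$-linear extension of $\eta'$ and $k=k_0(\eta(\m))$.
\begin{itemize}
\item[(a)] $\DR_{k/k_0}$ takes uniform modules of type $\eta$ to uniform modules.
\item[(b)] Every irreducible $\cL_{k_0}$-module $N_0$ of type $\eta'$ embeds in $\DR_{k/k_0}(N)$ for some $(k,\eta)$ and some irreducible $N$ of type $\eta$. If $N_0$ also embeds in $\DR_{\tilde k/k_0}(P)$ with $P$ of type $\tilde\eta$, then $(\tilde k,\tilde\eta)\cong(k,\eta)$ and $N$ embeds in $P$.
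\end{itemize}
\end{proposition}
\begin{proof}
The odd elements of $\m$ act on the $\eta'$-eigenvectors of $N_0$ through a finite-dimensional space of anticommuting operators. They therefore have a common null vector there, and by Lemma \ref{prop} we may assume $\m_{\bar1}\subset\m'$. Now choose a basis of $\m$ modulo $\m'$ and apply Lemma \ref{one} to its elements in turn. By part (c) of that lemma the last module contains an $\eta$-eigenvector, so it has type $\eta$ by Lemma \ref{prop}. The other assertions follow from the transitivity of $\DR$.
\end{proof}

The symbol is the case $k_0=\F$, $\m'=L_{h+1}$, $\eta'=0$, $\m=L_h$. It is nonzero, since otherwise $N=M$ would contain a nonzero vector killed by $L_h$.

\section{Singular vectors in induced modules}\label{S4}
For a module $N$ we denote by $N^\n$ the space of vectors killed by $\n$.

\begin{definition}
Let $\eta$ be a character of an open topologically nilpotent subalgebra $\m$. Let $\cP\supset\m$ be a subalgebroid, and let $\n\subset L_k$ be an open topologically nilpotent ideal of $\cP$. The pair $(\cP,\n)$ is \emph{adapted} to $\eta$ if:
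\begin{itemize}
\item[(A1)] $N^\n\neq0$ for every nonzero $\cL_k$-module $N$ of type $\eta$;
\item[(A2)] $(\Ind W)^\n=W$ for every $\cP/\n$-module $W$ of type $\eta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{bij}
If $(\cP,\n)$ is adapted to $\eta$, then $W\mapsto\Ind W$ and $N\mapsto N^\n$ are inverse bijections between the irreducible $\cP/\n$-modules and the irreducible $\cL_k$-modules of type $\eta$.
\end{lemma}
\begin{proof}
Let $W$ be a $\cP/\n$-module of type $\eta$. By Lemma \ref{prop}, $\Ind W$ has type $\eta$ and $\n$ acts on it locally nilpotently. By (A2), every nonzero submodule then meets $W$. So $\Ind W$ is irreducible if $W$ is.

Let $N$ be irreducible of type $\eta$. Then $W=N^\n\ne0$, and the kernel of $\Ind W\to N$ does not meet $W$. Hence $N\cong\Ind W$. Finally, $W$ is irreducible because induction is exact and faithful.
\end{proof}

For real $u$ put $L_u=L_{\lceil u\rceil}$. A \emph{filtration} will be a decreasing family $(G_u)_{u\in\mathbb R}$ of $k$-subspaces of $L_k$ such that $G_u=\bigcap_{v<u}G_v$ and $L_{u+C}\subset G_u\subset L_{u-C}$ for some constant $C$. We do not require compatibility with the bracket. We put $G_{>u}=\bigcup_{v>u}G_v$ and
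\[
F_s=\{x\in\cL_k\mid[x,G_u]\subset G_{u+s}\ \text{for all }u\}.
\]
Then $[F_s,F_t]\subset F_{s+t}$, $F_{>0}\subset L_k$, and $F_s=\cL_k$ for $s\ll0$. Both $G$ and $F$ have finitely many jumps in each bounded interval, and are constant on a small interval ending at any given point. If $G'$ is a second filtration, with associated family $F'$, then
\begin{equation}\label{close}
G_u\subset G'_u\subset G_{u-e}\ \text{ for all }u\quad\Longrightarrow\quad F_s\subset F'_{s-e},\quad F'_s\subset F_{s-e}.
\end{equation}

Consider a filtration $G$, real numbers $c,h$ and an even linear form $\eta$ on $\m=G_h$ such that
\begin{equation}\label{hyp}
0\leq c<h,\qquad G_u\subset F_{u-c}\ \text{ for all }u,\qquad\eta(G_{>h})=0.
\end{equation}
Then $\m\subset F_{>0}$. Hence $\m$ is a topologically nilpotent subalgebra, $[\m,\m]\subset G_{>h}$, and $\eta$ is a character.

\begin{proposition}\label{sing}
Assume \eqref{hyp}. Let $\cP\supset F_{>0}$ be a subalgebroid and $\n$ an ideal of $\cP$ with $G_{>h}\subset\n\subset L_k$. Suppose that for every $s\geq0$
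\begin{equation}\label{nondeg}
x\in F_{-s},\quad\eta([x,\n\cap G_{h+s}])=0\quad\Longrightarrow\quad x\in\cP+F_{>-s}.
\end{equation}
Then {\rm(A2)} holds.
\end{proposition}
\begin{proof}
The \emph{weight} of $y\in\cL_k$ is the least $s\geq0$ with $y\in F_{-s}$. The \emph{size} of an expression $y_1\cdots y_lw$, with $w\in W$, is the pair $(d,l)$, where $d$ is the sum of the weights of the $y_i$. We order sizes lexicographically and filter $\Ind W$ by size.

Choose a basis $x_i$ of $\cL_k$ modulo $\cP$ compatible with $F$, and let $s_i$ be the weight of $x_i$. Replacing two factors by their bracket lowers the size, and so does absorbing a last factor from $\cP$ into $w$. Hence the associated graded space is $S\otimes_kW$, where $S$ is the supersymmetric algebra in the $x_i$.

Let $b\in\n\cap G_{h+s}$ with $s\geq0$. Then
\[
b\,y_1\cdots y_lw=\sum_{T\subset\{1,\dots,l\}}\pm\Big(\prod_{i\notin T}y_i\Big)b_Tw,
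\]
where $b_T$ is the iterated bracket of $b$ with the $y_i$, $i\in T$. If $t$ is the total weight of these $y_i$, then $b_T\in G_{h+s-t}$. There are three cases.
\begin{itemize}
\item If $T=\emptyset$ or $t<s$, then $b_Tw=0$.
\item If $t>s$, then $b_T\in F_{h-c+s-t}$ has weight less than $t-s$. So the term has total weight less than $d-s$.
\item If $t=s$, then $b_T\in\m\subset\cP$, and the term has size at most $(d-s,l-|T|)$.
\end{itemize}
Therefore $b$ lowers the size by at least $(s,1)$, and it induces on $S\otimes W$ the operator
\[
D_b=\sum_{i:\,s_i=s}\pm\frac{\de}{\de x_i}\otimes[x_i,b].
\]

Suppose that a vector outside $W$ is killed by $\n$. Its leading term is a nonzero element of $S^l\otimes W$, with $l\geq1$, killed by all the $D_b$. The algebra $\m$ acts on $W$ by supercommuting operators, so its action on the second factor preserves the common kernel of the $D_b$. As $W$ has type $\eta$, this kernel contains a nonzero element of $S^l\otimes W_\eta$, where $W_\eta$ is the space of $\eta$-eigenvectors. On $W_\eta$ the element $[x_i,b]$ acts by the scalar $\eta([x_i,b])$. By \eqref{nondeg}, the resulting operators span all the $\de/\de x_i$. This contradicts $l\geq1$.
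\end{proof}

\section{Deformation of the filtration}\label{S5}
The aim of this section is to produce adapted pairs. We fix numbers $0\le\nu_0\leq h$. Given $(G,c,\eta)$ satisfying \eqref{hyp}, we put
\[
K=\bigoplus_{t>0}K_{-t},\qquad K_{-t}=\{\bar x\in F_{-t}/F_{>-t}\mid\eta([x,G_{h+t}])=0\}.
\]
This is a finite-dimensional subalgebra of the graded algebra of $F$.

\begin{definition}
The triple $(G,c,\eta)$ is a \emph{state} if \eqref{hyp} holds, $K$ is purely odd, and $c+\nu(K)\leq\nu_0$. We write $(G,c)\preceq(G',c')$ if $c\leq c'$ and $G_u\subset G'_u\subset G_{u-(c'-c)}$ for all $u$.
\end{definition}

The next lemma is the key step. It enlarges $G$ in such a way that the increase of $c$ is compensated by a decrease of $\nu(K)$.

\begin{lemma}\label{step}
Let $(G,c,\eta)$ be a state with $K\neq0$. Then there is a state $(G',c',\eta)$ with $(G,c)\preceq(G',c')$, $c'>c$ and $G'_h=G_h$.
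\end{lemma}
\begin{proof}
Lift a homogeneous basis of $K$ to odd elements $a_i\in F_{-t_i}$, $1\leq i\leq r$. For $I=\{i_1<\dots<i_l\}$ put $a_I=\ad a_{i_1}\cdots\ad a_{i_l}$ and $t_I=\sum_{i\in I}t_i$. For $\ep>0$ define
\[
G'_u=\sum_Ia_I\,G_{u+t_I-|I|\ep},\qquad c'=c+r\ep.
\]
Then $(G,c)\preceq(G',c')$. We show that $(G',c',\eta)$ is a state for small $\ep$. The argument imposes finitely many upper bounds on $\ep$, the first being $c'<h$.

\smallskip\noindent\emph{Step 1: $a_i\in F'_{-t_i+\ep}$.}
Since $K$ is abelian, $[a_i,a_j]\in F_{>-t_i-t_j}$. So $(\ad a_i)a_I$ equals $\pm a_{I\cup\{i\}}$, or $0$ if $i\in I$, plus a remainder. The remainder maps $G_u$ into $G_{u-t_i-t_I+\delta}$ for some $\delta>0$ independent of $u$ and $\ep$. The claim follows as soon as $(r+1)\ep\leq\delta$.

\smallskip\noindent\emph{Step 2: condition \eqref{hyp} holds.}
By \eqref{close} we have $G_u\subset F'_{u-c'}$. By Step 1 this gives $G'_u\subset F'_{u-c'}$. For small $\ep$,
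\[
G'_h=G_h,\qquad G'_{>h}=G_{>h}+\sum_i[a_i,G_{h+t_i}].
\]
The last space lies in $\ker\eta$ by the definition of $K$.

\smallskip\noindent\emph{Step 3: the new degrees.}
On $E=\bigoplus_{s\leq0}F_s/F_{>s}$ define graded subspaces by
\[
E_{-1}=K,\qquad E_\ell=\{\bar x\mid[\bar a_i,\bar x]\in E_{\ell-1}\text{ for all }i\}.
\]
The operators $\ad\bar a_i$ anticommute and kill $K$, so $E_{-1}\subset E_0\subset\dots\subset E_r=E$. Let $x\in F_s$, $s\leq0$, have class $\bar x$ in $F_s/F_{>s}$. We make two claims.
\begin{itemize}
\item[($\alpha$)] If $\bar x\in E_\ell$, then $x\in F'_{s-\ell\ep}$.
\item[($\beta$)] If $\bar x\in E_\ell\setminus E_{\ell-1}$, with $\ell\geq0$ and $(s,\ell)\neq(0,0)$, then $\eta([x,b])\neq0$ for some $b\in G_{h-s}\cap G'_{h-s+\ell\ep}$.
\end{itemize}
We need these only when $s$ is a jump of $F$ minus at most $r+1$ of the $t_i$, hence for finitely many $s$. Both are proved by induction on $\ell$.

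For $\ell=-1$, claim ($\alpha$) follows from Step 1 and the inclusion $F_{>s}\subset F'_{s+\ep}$, which holds for small $\ep$ by \eqref{close}. Let $\ell\geq0$ and $s'=s-\ell\ep$. Then $x\in F_{s'}$, and by induction $[x,a_i]\in F'_{s'-t_i+\ep}$. We use the identity
\begin{equation}\label{jac}
[x,[a_i,y]]=[[x,a_i],y]\pm[a_i,[x,y]].
\end{equation}
Together with Step 1, it shows by induction on $|I|$ that $\ad x$ maps $a_IG_{u+t_I-|I|\ep}$ into $G'_{u+s'}$. This proves ($\alpha$).

For $\ell=0$, claim ($\beta$) is the definition of $K$. If $\ell\geq1$, some $[x,a_i]$ has its class in $E_{\ell-1}\setminus E_{\ell-2}$, in degree $s-t_i<0$. Let $y$ be the element which ($\beta$) provides for $[x,a_i]$, and put $b=[a_i,y]$. By Step 1, $b$ lies in the required space. The last term of \eqref{jac} lies in $[a_i,G_{h+t_i}]\subset\ker\eta$. Hence $\eta([x,b])=\eta([[x,a_i],y])\neq0$.

\smallskip\noindent\emph{Step 4: the new stabilizer.}
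Let $x$ represent a nonzero homogeneous element of $K'$, and let $x\in F_s\setminus F_{>s}$. We have $s\leq0$, because $F_{>0}\subset F'_0$. Suppose that $\bar x\in E_\ell\setminus E_{\ell-1}$ with $\ell\geq0$. The case $(s,\ell)=(0,0)$ is excluded by ($\alpha$). In the other cases, ($\alpha$) and ($\beta$) show that $x$ has $F'$-degree exactly $s-\ell\ep$ and that its class is not in $K'$. This is a contradiction.

Thus $\bar x\in K_s$, and by ($\alpha$) the $F'$-degree of $x$ is at least $s+\ep$. For small $\ep$, the family $F'$ refines $F$ in negative degrees, by \eqref{close}. We have shown that $K'$ embeds in the graded space of $K$ for this refinement, and that degrees go up by at least $\ep$. So $K'$ is purely odd and $\nu(K')\leq\nu(K)-r\ep$. Therefore $c'+\nu(K')\leq c+\nu(K)\le\nu_0$.
\end{proof}

\begin{proposition}\label{alt}
Let $(G,c,\eta)$ be a state. Then at least one of the following holds.
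\begin{itemize}
\item[(a)] There is a pair $(\cP,\n)$ adapted to $\eta$, with $\n\subset\ker\eta$.
\item[(b)] There is $(G',c')\succeq(G,c)$ with $G'_h\supsetneq G_h$ and $G'_{>h}\subset\ker\eta$ which has the following property. Over any finitely generated extension $k'$ of $k$, and for any even extension $\eta'$ of $\eta$ to $G'_h$, the triple $(G',c',\eta')$ is a state.
\end{itemize}
\end{proposition}
\begin{proof}
Among the states above the given one, with the same $G_h$ and the same $\eta$, choose a maximal chain $(G^\lambda,c_\lambda,\eta)$. Put
\[
c'=\sup_\lambda c_\lambda\leq\nu_0,\qquad e_\lambda=c'-c_\lambda,\qquad G'_u=\bigcap_\lambda G^\lambda_{u-e_\lambda}.
\]
Then $G'$ is a filtration and $(G^\lambda,c_\lambda)\preceq(G',c')$ for all $\lambda$. By \eqref{close}, $G'_u\subset F'_{u-c'-e_\lambda}$ for all $\lambda$, so $G'_u\subset F'_{u-c'}$. For small $e_\lambda$ we also have $G'_{>h}=G^\lambda_{>h}\subset\ker\eta$.

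Suppose first that the chain has a largest element, or that $c'=h$. A largest element has $K^\lambda=0$ by Lemma \ref{step}, and $e_\lambda=0$. If $c'=h$, then $\nu(K^\lambda)\leq\nu_0-c_\lambda\leq e_\lambda$ for all $\lambda$. In either case we can choose $\lambda$ such that
\[
\nu(K^\lambda)\leq e_\lambda,\qquad F'_{-2e_\lambda}=F'_0,\qquad G'_{>h}=G^\lambda_{>h}.
\]
Put $\cP=F'_0$ and $\n=G'_{>h}$. By \eqref{close}, $\cP\supset F^\lambda_{-e_\lambda}$. So $\cP$ contains $F^\lambda_0$ and all lifts of homogeneous elements of $K^\lambda$. Moreover $\n$ is an ideal of $\cP$. Proposition \ref{sing}, applied to $G^\lambda$, now gives (A2), and (A1) holds because $\n\subset\ker\eta$. Thus (a) holds.

Suppose now that the chain has no largest element and that $c'<h$. Take $k'$ and $\eta'$ as in (b). For $s\leq0$ the space $F_s$ is defined by linear equations with coefficients in $k$, and $\Der_k(k')$ satisfies them. So the negative part of the graded algebra of $F$ commutes with extension of scalars, and the members of the chain remain states over $k'$. The triple $(G',c',\eta')$ satisfies \eqref{hyp}.

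Let $x$ represent a nonzero element of $K'_{-t}$. Its $F^\lambda$-degree $-t'$ satisfies $|t-t'|\leq e_\lambda$. For small $e_\lambda$ we have $t'>0$ and
\[
G^\lambda_{h+t'}\subset G'_{h+t-e_\lambda}=G'_{h+t}.
\]
Hence $\eta([x,G^\lambda_{h+t'}])=0$, that is, the class of $x$ lies in $K^\lambda$. Thus the graded space of $K'$, for the refinement induced by $F^\lambda$, embeds in $K^\lambda$. It follows that $K'$ is purely odd and that $\nu(K')\leq\nu(K^\lambda)+e_\lambda\dim K'$. Letting $e_\lambda\to0$, we get $c'+\nu(K')\leq\nu_0$. So $(G',c',\eta')$ is a state.

Finally $G'_h\neq G_h$, since otherwise $(G',c',\eta)$ would be a largest element of the maximal chain. Thus (b) holds.
\end{proof}

\section{The exceptional algebras and completion of the proof}
Let $L$ be $E(1,6)$, $E(3,6)$ or $E(5,10)$. The principal grading is consistent and has depth $2$. Hence $h\geq2$ is even, $K=K(\sigma)$ lies in $\g_{-1}$, and $\nu(\sigma)=\dim K$. The inequality $\nu(\sigma)\leq h$ can therefore fail only if $\dim K\geq3$.

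\begin{lemma}\label{cube}
If $\dim K\geq3$, then $K$ is its own centralizer in $\g_{-1}$, and $(\ad K)^3L_{\bar1}=0$.
\end{lemma}
\begin{proof}
The algebra $E(5,10)$ consists of the divergence-free vector fields and the closed $2$-forms in five indeterminates. The bracket of two forms is their wedge product, regarded as a vector field. For linear functions $y_1,y_2,y_3$ and a closed $2$-form $\omega$, the field $X=[dx_1\wedge dy_1,\omega]$ kills $x_1$. So $[X,dx_1\wedge dy_2]$ is divisible by $dx_1$, and it commutes with $dx_1\wedge dy_3$. Thus the space $K_1=\langle dx_1\wedge dx_j\mid 2\le j\le5\rangle$ satisfies $(\ad K_1)^3L_{\bar1}=0$. It is also its own centralizer in $\g_{-1}$.

Since $K$ is abelian, in suitable coordinates it contains $dx_1\wedge dx_2$ and $dx_1\wedge dx_3$. Now $[dx_1\wedge dx_j,L_{\bar1}]$ consists of all divergence-free fields killing $x_1$ and $x_j$. For $j=2,3$ these spaces add up to all divergence-free fields killing $x_1$. Hence $\sigma$ kills $[K_1,\g_{h+1}]$. So $K\supset K_1$, and therefore $K=K_1$.

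In $E(3,6)$ we have $\g_{-1}=\langle dx_1,dx_2,dx_3\rangle\otimes\langle z_+,z_-\rangle$, and an element of $\g_{-1}$ commutes with itself only if it has rank at most one. So $K=\langle dx_1,dx_2,dx_3\rangle\otimes z$ for some $z$, and this space is its own centralizer. The embedding of $E(3,6)$ in $E(5,10)$ recalled in \cite{KR} sends $dx_i\otimes z$ to $dx_i\wedge dz$. The second assertion thus follows from the first paragraph.

In $E(1,6)$ we have $\dim\g_{-1}=6$ and $\g_{-2}=\langle\de\rangle$, and the bracket on $\g_{-1}$ is a nondegenerate symmetric form. For even $j\geq0$, the $\mathfrak{so}_6$-module $\g_j$ is the sum of the trivial and the adjoint module. By the proof of Lemma \ref{odd}, $\de$ is injective on $\g^*$. Hence every $\g_j^*$ embeds in $A=\g^*[\de^{-1}]/(\de-1)$. This is a graded module over the Clifford algebra of $\g_{-1}$, and $\dim A_{\bar0}=16$.

Write $A_{\bar0}=(S_+\otimes U_+)\oplus(S_-\otimes U_-)$, where $S_\pm$ are the half-spin modules. The multiplicity spaces $U_\pm$ are $\mathfrak{so}_6$-modules with half-integral weights, and their dimensions add up to $4$. So one of them, say $U_-$, is zero. The annihilator in $\g_{-1}$ of a nonzero half-spinor is a maximal isotropic subspace. Hence $K$ is the annihilator of some $0\neq s\in S_+$, and it is its own centralizer. The space $S_+$ is spanned by $s$ and the vectors $uvs$ with $u,v\in\g_{-1}$, so it is killed by any product of three elements of $K$. Therefore $K^3$ kills the even part of $\g^*$, which means that $(\ad K)^3L_{\bar1}=0$.
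\end{proof}

\begin{proposition}\label{excpair}
If $\dim K\geq3$, there is a pair $(\cP,\n)$ adapted to $\sigma$, with $\n\cap L_h\subset\ker\sigma$.
\end{proposition}
\begin{proof}
Let $\mathfrak q$ be the normalizer of $K$ in $\Der_\F(k)\ltimes\g_0$. By Lemma \ref{cube}, $[K,[K,\g_1]]$ commutes with $K$, so it lies in $K$. Thus $[K,\g_1]\subset\mathfrak q$, and $\cP=K\oplus\mathfrak q\oplus L_1$ is a subalgebroid. By the same lemma, the ideal of $\cP$ generated by $L_{h+1}$ is
\[
\n=L_{h+1}\oplus[K,\g_{h+1}]\oplus[K,[K,\g_{h+1}]]\subset L_1.
\]
We have $[\n,\n]\subset\n\cap L_h\subset\ker\sigma$, and $\n/(\n\cap L_h)$ is odd. In a nonzero module of type $\sigma$, this quotient acts by anticommuting operators on the nonzero space of $(\n\cap L_h)$-invariants. This gives (A1).

For (A2) we apply Proposition \ref{sing} to the principal filtration, with $c=0$. For $s>0$, condition \eqref{nondeg} is the definition of $K$. Let $s=0$ and $x\in\Der_\F(k)\ltimes\g_0$. For $a\in K$ and $b\in\g_{h+1}$ we have $\sigma([x,[a,b]])=\sigma([[x,a],b])$. If this always vanishes, then $[x,K]\subset K$, that is, $x\in\mathfrak q$.
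\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exc}]
We construct $\mathcal T$ as the set of leaves of a forest. The roots are the isomorphism classes of pairs $(k,\sigma)$, where $\sigma:\g_h\to k$ is a nonzero even $\F$-linear map, $h\geq1$, $k=\F(\sigma(\g_h))$ and $\nu(\sigma)\leq h$. At a root let $\nu_0=\nu(\sigma)$ and let $G$ be the principal filtration. As $\g_{\leq0}$ contains no nonzero central element of $\g$, we have $F_s=\Der_\F(k)\ltimes L_s$ for $s\leq0$. So $K=K(\sigma)$, and $(G,0,\sigma)$ is a state by Lemma \ref{odd}.

At each node we fix an outcome of Proposition \ref{alt}. In case (a) the node is a leaf, with datum $(k,G_h,\eta,\cP,\n)$. In case (b) its children are the states $(G',c',\eta')$, one for each isomorphism class of pairs $(k',\eta')$ with $k'=k(\eta'(G'_h))$. The codimension of $G_h$ decreases along a branch, so every branch ends in a leaf. For the three algebras of Theorem \ref{exc} we also admit the roots with $\nu(\sigma)>h$. These are leaves, with the pair given by Proposition \ref{excpair}.

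We check that the leaves are data. At every node $L_h\subset G_h\subset L_{h-c}\subset L_p$, with $p$ as in (c). Suppose that $\cP$ contains an even $x\in L_{-i}\setminus L_{-i+1}$ with $i>0$. By Lemma \ref{odd}, $(L_j)_{\bar0}\subset[x,(L_{j+i})_{\bar0}]+(L_{j+1})_{\bar0}$ for $j\geq h$. Since $\n$ is open, descending induction on $j$ gives $(L_h)_{\bar0}\subset\n$. This is impossible, because $\sigma\ne0$ kills $\n\cap L_h$.

Part (a) follows from Lemma \ref{bij} and from Proposition \ref{generic}(a), applied along the branch.

Let $M$ be as in (b). Proposition \ref{generic} gives a root $(k_1,\sigma)$ and an irreducible $N_1$ of type $\sigma$ with $M\subset\DR_{k_1/\F}(N_1)$. If this root is not a leaf, we apply the same proposition to $N_1$ and to $G_h\subset G'_h$. This is allowed because $[G'_h,G'_h]\subset G'_{>h}\subset\ker\eta$. We obtain a child and an irreducible $N_2$ with $N_1\subset\DR_{k_2/k_1}(N_2)$. Continuing, we reach a leaf and an irreducible $N$ of type $\eta$ with $M\subset\DR_{k/\F}(N)$. By (a), $N=\Ind W$, and $M$ is the socle of $I(W)$.

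For uniqueness, suppose that $M\subset\DR_{\tilde k/\F}(\tilde N)$, where $\tilde N$ is irreducible and has the type of some leaf, with root $\tilde\sigma$ of height $\tilde h$. Then $L_{\tilde h+1}$ is locally nilpotent on $M$. An element of $L_{\tilde h}\subset L$ on which $\tilde\sigma$ is nonzero acts bijectively on $\tilde N$ and commutes with the connection, so it acts injectively on $M$. Hence $\tilde h=h$. Now apply the second part of Proposition \ref{generic}(b) at each node in turn, taking for $P$ the de Rham cohomology of $\tilde N$ relative to the field of that node. It shows that the two branches coincide and that $N$ embeds in $\tilde N$. Thus $\tilde N\cong N$, and $W=N^\n$ is unique.

In the situation of (c), every element $\psi$ to which Lemma \ref{one} is applied lies in $L_p$. Its eigenvalue is therefore in $\F$, and at each step the field remains $\F$ and the module remains $M$.

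It remains to consider $E(3,8)$, for which we use the notation and brackets of \cite[Section 2]{CCK3}. Here $\dim\g_{-3}=2$, and $\dim K_{-1}\leq3$ as for $E(3,6)$. If $\nu(\sigma)>8$, then $K$ contains $\g_{-3}$ and $\langle x_1,x_2,x_3\rangle\otimes z$ for some $z\ne0$. The brackets of $\g_{-3}$ with the elements $\omega\otimes u$, $\omega\in\Omega^2(3)$, span $W(3)+\Omega^0(3)\otimes\mathfrak{sl}_2$. Modulo this space,
\[
[x_i\otimes z,\omega\otimes u]\equiv(z\wedge u)\,dx_i\wedge d(\diver X_\omega),
\]
and these elements span $d\Omega^1(3)$. So $\sigma=0$, a contradiction.
\end{proof}

\section{Two examples}
We first show that $L_0$ does not suffice in Theorem \ref{main}.

\begin{example}\label{notL0}
Let $L=E(3,6)$ and $k=\F$. Let $\mathsf E,\mathsf H,\mathsf F$ be the standard basis of $\mathfrak{sl}_2\subset\g_0$, and $Y$ the grading element. Denote by $L^j$ the $j$-eigenspace of $\ad(Y+\mathsf H)$. Only even $j\geq-2$ occur, and $L^{-2}=\langle\de_i,\ dx_i\otimes z_-,\ \mathsf F\rangle$. Let $G$ be the corresponding filtration, and let $\eta$ be the form on $G_2$ which takes the coefficient of $x_3^2\mathsf F$.

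No nonzero element of $L^{-2}$ kills $\eta$. By homogeneity this can be checked on the three $\mathsf H$-eigenspaces separately. There it follows from Lemma \ref{odd}, from $[dx\otimes z_-,L_{\bar1}]\ni x_3^2\mathsf F$ for every linear $x\neq0$, and from $[\mathsf F,x_3^2\mathsf H]=2x_3^2\mathsf F$.

Let $\mathfrak s$ be the stabilizer of $\eta$ in $L^0$. By Proposition \ref{sing}, with $h=2$ and $c=0$, the pair $\cP=\F Y+\mathfrak s+G_2$, $\n=\ker\eta$ is adapted to $\eta$. Extend $\eta$ by zero on $\mathfrak s$. The $\cP$-module $\F[Y]$ induced from this character is irreducible, since $x_3^2\mathsf F$ acts on it by a nontrivial shift. Hence the $L$-module $M$ induced from the character $\eta$ of $\mathfrak s+G_2$ is irreducible. It has height $4$.

Over $L^{-2}+L^0$, the module $M$ is induced from the trivial $\mathfrak s$-module, so its generator $v$ does not lie in $L^0M$. On the other hand, $a=dx_1\otimes z_+\in\mathfrak s$ kills $v$. Thus $M$ is not free over $\F[a]/(a^2)$. Since $a\in\g_{-1}$, it is not induced from $L_0$.
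\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $x,\theta_1,\dots,\theta_n$ be the indeterminates of $L=W(1,n)$, and put $T=\{1,\dots,n\}$. For $I\subset T$ introduce an indeterminate $\varphi_I$ of parity $|I|$. Put $\de_I=\de/\de\varphi_I$ and $\varphi=\sum_I\varphi_I\theta^I$. For $X=f\de_x+\sum_if_i\de_{\theta_i}$ write
\[
Q=f(\varphi,\theta)-\sum_if_i(\varphi,\theta)\,\de_{\theta_i}\varphi=\sum_IQ_I\theta^I.
\]
The map $X\mapsto\sum_IQ_I\de_I$ is the natural action of $L$ on the space of graphs $x=\varphi(\theta)$. Adding the divergence, we obtain a representation $X\mapsto\sum_I\pm\de_I\circ Q_I$ by differential operators.

Let $M$ be the irreducible module over the Weyl superalgebra in the $\varphi_I,\de_I$ generated by a vector $v$ with
\[
\varphi_Iv=0\quad(I\neq T),\qquad\de_Tv=v.
\]
The $Q_I$ are power series in $\varphi_\emptyset$ and polynomials in the other indeterminates. For $X\in L_j$ with $j$ large, they are divisible by a large power of $\varphi_\emptyset$, which acts locally nilpotently. So $M$ is a continuous $L$-module.

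We show that $M$ is irreducible over $L$. The field $\theta^J\de_x$ acts by $\pm\de_J$. As $\de_T$ is invertible and locally finite, every submodule is stable under $\de_T^{-1}$. For $J=T\setminus I$, the field $x\theta^J\de_x$ acts by
\[
\pm\de_T\varphi_I+\sum_{I'\subsetneq I}\pm\de_{I'\cup J}\varphi_{I'}.
\]
By induction on $|I|$, every submodule is stable under all the $\varphi_I$. It is therefore $0$ or $M$.

If $X\in L_1$, then $Q\equiv f(0,\theta)$ modulo the $\varphi_I$ with $I\neq T$. Hence $L_nv=0$, and $X\in L_{n-1}$ multiplies $v$ by the coefficient $\sigma(X)$ of $\theta^T$ in $f$. So $M$ has type $\sigma$ and height $n-1$. All the $\de_{\theta_i}$ kill $\sigma$, whence $\nu(\sigma)=n$.

The element $a=\de_{\theta_i}$ acts by $\sum_{I\not\ni i}\pm\de_I\varphi_{I\cup\{i\}}$. So the complex $(M,a)$ is a tensor product of two-term complexes, one for each $I\not\ni i$. If $|I|$ is even, the differential is $\de_I$ acting on $\F[\de_I]$. If $|I|$ is odd and $J=I\cup\{i\}$, it is $\varphi_J$ acting on $\F[\de_J]$, or on $\F[\varphi_T]$ when $J=T$. Each factor has one-dimensional homology, and so does $(M,a)$.

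Suppose that $M$ is induced from an open subalgebra $\mathfrak p$. If $\de_{\theta_i}\notin\mathfrak p$, the complex $(M,\de_{\theta_i})$ would be exact by the Poincar\'e--Birkhoff--Witt theorem. If the even element $\theta^T\de_x$ were not in $\mathfrak p$, it would have no eigenvector. So $\mathfrak p$ contains all these elements, and hence their iterated bracket $\de_x$. Since $\mathfrak p\supset L_j$ for some $j$ and $(\ad\de_x)^{j+1}L_j=L$, we conclude that $\mathfrak p=L$.
\end{proof}

\end{document}
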